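# Outer Billiards on Ovals with a Flat Point

Claude

*Autonomous unpublished manuscript*

## Preface

Moser and Douady proved that outer billiards about a smooth curve of positive curvature has only bounded orbits. This paper concerns curves whose curvature vanishes somewhere. In ordinary billiards, Mather's theorem says that one flat point destroys all the caustics. One might expect a flat point to be just as destructive in outer billiards, where it makes the map fail to be Lipschitz.

We will prove that it need not be. Almost every mirror-symmetric analytic oval with a single ordinary flat point has invariant curves arbitrarily far away, and all its orbits are bounded. These curves do not come from the twist theorem. They are perturbed separatrices of a singular pendulum.

## 1 Introduction

### 1.1 History of the Problem

Let $K\subset\mathbb R^2$ be compact and strictly convex. From a point $z\notin K$, draw the supporting ray that has $K$ on its right, and let $T(z)$ be the reflection of $z$ in the point of contact. The *outer billiards map* $T$ is an area-preserving homeomorphism of $\mathbb R^2-K$. The Moser–Neumann problem is to decide whether its orbits are bounded. See [**T**, Chapter 9] for background. These are the results closest to ours.

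- Moser [**M**] and Douady [**D**] prove that all orbits are bounded when $\partial K$ is $C^6$ and has positive curvature.
- Gutkin and Katok [**GK**] and Boyland [**B**] study invariant curves by twist map methods. Boyland shows that there are none near the table if the *radius* of curvature vanishes or jumps.
- Quasirational polygons have only bounded orbits [**VS**], [**K**], [**GS**]. Schwartz [**S**] finds unbounded orbits for the Penrose kite, and Dolgopyat and Fayad [**DF**] find them for the half-disk.
- Sorrentino [**So**] has recently found unbounded orbits for generic centrally symmetric, strictly convex $C^1$ tables.
- Mather [**Ma**] proves that an ordinary convex billiard with a point of zero curvature has no caustics. The same holds for symplectic billiards [**AT**, Theorem 2] and for outer length billiards [**BBF**, Theorem 14].

Thus Mather's theorem holds in three of the four standard planar billiard models. As far as we know, the following question about the fourth has remained open.

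**Question:** *Can a smooth strictly convex table with a point of zero curvature have all its outer billiards orbits bounded? Can it have invariant curves arbitrarily far away?*

### 1.2 The Basic Results

Say that a *flat oval* is a convex body with real analytic boundary, symmetric about the vertical axis, whose curvature is positive except for a double zero at the lowest point. Near that point the boundary looks like $Y=X^4$. The limaçon $r=2+\sin\phi$ is an example.

Let $\rho(\theta)$ be the radius of curvature at the point whose tangent has angle $\theta$. The flat point is $\theta=0$. Let $w(\theta)$ be the distance between the two tangent lines of angle $\theta$. Define

$$A=\lim_{\theta\to0}|\theta|^{2/3}\rho(\theta);\qquad L=\int_0^\pi\frac{d\theta}{w(\theta)^2};\qquad B(K)=A^3L^4w(0)^5.$$

Let $\|\cdot\|_K$ be the norm that gives length $w(\theta)$ to the unit vector of angle $\theta$. A family of flat ovals is *analytic* if the boundaries have regular parametrizations that are jointly analytic in all variables.

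**Theorem 1.1 (Stability)** *Let $\{K_a\}$ be an analytic family of flat ovals, indexed by an open interval, on which $B(K_a)$ is not constant. For all $a$ outside a set of Hausdorff dimension $0$, there is a constant $C$ such that the following holds for $K=K_a$.*

1. *For every large integer $N$ there is a $T$-invariant simple closed curve $\Gamma_N$ surrounding $K$, on which $\big|\|z\|_K-4N/L\big|\le C$. The restriction of $T$ to $\Gamma_N$ is conjugate to an irrational rotation.*
2. *Every orbit is bounded. Indeed $\big|\|T^nz\|_K-\|z\|_K\big|\le C$ for all $z\notin K$ and all $n\in\mathbb Z$.*

**Corollary 1.2 (Parallel Curves)** *Let $K$ be any flat oval and let $K_a$ be its closed $a$-neighborhood. For all $a>0$ outside a set of Hausdorff dimension $0$, every outer billiards orbit about $K_a$ is bounded.*

**Proof:** The $K_a$ form an analytic family of flat ovals, with radius of curvature $\rho+a$ and width $w+2a$. Hence $A$ is constant, and $B(K_a)$ has order $a^{-3}$ as $a\to\infty$. So $B$ is not constant. ♠

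Both parts of the Question therefore have the answer yes, and Mather's theorem fails for outer billiards.

**Remarks:**

(i) Our proof uses the mirror symmetry and the order of the flat point in an essential way.

(ii) The exceptional parameters come from a Diophantine condition. We do not know if they really have unbounded orbits. For the same reason, we do not decide the case of any one named curve, such as the limaçon itself.

### 1.3 The Idea of the Proof

Far from the table, an orbit takes some large number $M$ of steps between passages through the direction of the flat tangent. Each passage gives it a kick of size about $M^{-1/3}$, depending on a phase $u\in\mathbb R/\mathbb Z$. Near a resonance the phase follows a pendulum equation $\ddot u=f(u)$, where $f(u)\approx3u^{1/3}$ near $0$.

Since $f$ is not Lipschitz, the separatrix of this pendulum passes through the equilibrium in finite time, like $u=t^3$. Along this solution both $u$ and $u^{1/3}$ are *analytic* functions of time. So the separatrix is a periodic motion that does not feel the singularity. We will show that it survives as an invariant curve when its frequency is Diophantine.

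### 1.4 Organization of the Paper

In §2 we state two structural results, the Normal Form Theorem and the Separatrix Theorem. In §3 we deduce the Stability Theorem from them. In §4 we follow an orbit away from the flat direction, and in §5 we use this to prove the Normal Form Theorem. In §6 we prove the Separatrix Theorem.

The description of the distant dynamics as a twist followed by a kick appears in [**DF**] for the half-disk. The iteration in §6 is modelled on [**LM**] and [**LGJV**]. The difference is that our Jacobian vanishes on the curve, and we use symmetry to divide by it.

## 2 The Two Structural Results

### 2.1 Chords

Let $e(\theta)=(\cos\theta,\sin\theta)$, and let $[\cdot,\cdot]$ be the determinant. Parametrize $\partial K$ by $\gamma(\theta)$, where $\gamma'=\rho e$. At the flat point, $\theta$ is an odd analytic function of arc length with a triple zero. Hence $\gamma$ is analytic in $\theta^{1/3}$ there, and

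$$\rho(\theta)=\theta^{-2/3}\big(A+O(\theta^{2/3})\big).\tag{1}$$

The second factor is analytic in $\theta^{2/3}$. For real arguments we always use the real cube root.

A *chord* is a pair $(\theta,r)\in(\mathbb R/2\pi\mathbb Z)\times(0,\infty)$. Its *tail* is $\gamma(\theta)+re(\theta)$ and its *head* is $\gamma(\theta)-re(\theta)$. The tail and head maps are homeomorphisms onto $\mathbb R^2-K$, and both have Jacobian $-r$ where $\theta\neq0$. The map $T$ sends tail to head. We let $T$ act on chords by sending each chord to the one whose tail is its head.

For any pair of coordinates, write

$$\sigma(x,y)=(-x,y);\qquad U(x,y)=(x+1,y).$$

Both in the plane and on chords we have $\sigma T\sigma=T^{-1}$. The tail of the reflected chord is the reflection of the head.

### 2.2 The Separatrix

Define

$$g(u)=\int_u^{u+1}v^{-2/3}\big(v-u-\tfrac12\big)\,dv=\tfrac32\big((u+1)^{1/3}+u^{1/3}\big)-\tfrac94\big((u+1)^{4/3}-u^{4/3}\big).$$

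We have $g(-1-u)=-g(u)$. The function $g$ extends holomorphically to $\operatorname{Re}u>0$, with $g=O(|u|^{-5/3})$ and $g'=O(|u|^{-8/3})$ at infinity. Put

$$G(u)=\sum_{k\ge0}g(u+k);\qquad f(u)=G(u)-G(-u)=\sum_{k\in\mathbb Z}g(u+k).$$

**Lemma 2.1** *There is a constant $\ell>0$ and an odd, increasing, real analytic function $h$ such that $h(t+1)=h(t)+1$ and $h''=\ell^2f(h)$. Near $0$, the function $h^{1/3}$ is analytic with a simple zero. The real zeros of $h'$ are the integers, and they are double. The real zeros of $h''$ are the points of $\frac12\mathbb Z$, and they are simple.*

**Proof:** The function $f$ is continuous, odd, $1$-periodic, and analytic off $\mathbb Z$. The formula for $g$ shows that $f(u)-3u^{1/3}$ is analytic near $0$. When we sum $g''$, the terms with exponent $-2/3$ telescope. This gives

$$f''(u)=-\tfrac23\sum_{k\ge0}\big((k+u)^{-5/3}-(k+1-u)^{-5/3}\big)<0;\qquad 0<u<\tfrac12.$$

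Since $f(0)=f(\frac12)=0$, we get $f>0$ on $(0,\frac12)$ and $f'(\frac12)<0$. Hence $V(u)=\int_0^uf$ is even, periodic, and positive off $\mathbb Z$. Also $V(v^3)=\frac94v^4+\cdots$ is analytic near $v=0$. Define

$$\ell=\int_0^1\frac{du}{\sqrt{2V(u)}};\qquad h^{-1}(u)=\frac1\ell\int_0^u\frac{dv}{\sqrt{2V(v)}}.$$

Then $h^{-1}(v^3)$ is analytic near $v=0$, with nonzero derivative. So $h^{1/3}$ is analytic with a simple zero. The remaining claims follow from $(h')^2=2\ell^2V(h)$ and the facts about $f$. ♠

### 2.3 The Normal Form Theorem

Set $\lambda=\ell^{-1}(2B)^{1/6}$. This is a nonconstant analytic function of $a$. After discarding a discrete set of parameters, we may use $\lambda$ itself as the local parameter. It suffices to prove the Stability Theorem for $\lambda$ near a given $\lambda_0>0$. Fix $R>2\lambda_0\max|h'|+2$, and always write

$$M=4N+1;\qquad\mu=M^{-1/6}.$$

We call a holomorphic map *real* if it takes real values at real points.

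**Theorem 2.2 (Normal Form)** *There is some $s_0>0$ with the following property. For all large $N$ there are real holomorphic maps $\pi_\pm(t,y;\lambda)$ into $\mathbb C^2$, defined for $|\operatorname{Im}t|<s_0$, $|y|<R$ and $|\lambda-\lambda_0|<s_0$, such that:*

1. *$\pi_\pm U=U\pi_\pm$ and $\pi_-=\sigma\pi_+\sigma$.*
2. *The Jacobians of $\pi_+$ and $\pi_-$ in $(t,y)$ are equal, and they vanish when $t=0$.*
3. *$\pi_\pm=\big(h(t),y\big)\pm\frac\mu2\big(y,\lambda^2h''(t)\big)+O(\mu^2)$, uniformly.*

*For real $\lambda$ there is also a continuous map $\Phi$ from $\mathbb R\times(-R,R)$ to the space of chords such that:*

4. *$\Phi U=T^2\Phi$. If $\pi_+(z)=\pi_-(z')$ for real $z,z'$, then $T^M\Phi(z)=\Phi(z')$.*
5. *For $|t|\le N+3$, both ends of $\Phi(t,y)$ have $K$-norm $M/L+O(1)$. The angle of $\Phi$ has a continuous lift that equals $\pm\pi/2+o(1)$ when $|t\mp N|\le3$.*

### 2.4 The Separatrix Theorem

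Given $\tau\ge2$, call $\nu>0$ *Diophantine* if $\omega=\mu\nu$ satisfies

$$\operatorname{dist}(q\omega,\mathbb Z)\ge\omega q^{-\tau};\qquad q=1,2,3,\dots\tag{2}$$

**Theorem 2.3 (Separatrix)** *Suppose that $\pi_\pm$ satisfy Items 1–3 above. There is a compact interval $I\subset(0,\infty)$ centered at $\lambda_0$ such that, for each $\tau$, the following holds for some $C$ and all large $N$. For every Diophantine $\nu\in I$ there is a real parameter $\lambda=\lambda_N(\nu)$ and a real analytic curve $c:\mathbb R\to\mathbb R\times(-R,R)$ with*

$$c(\xi+1)=Uc(\xi);\qquad\pi_+\big(c(\xi)\big)=\pi_-\big(c(\xi+\omega)\big).\tag{3}$$

*We have $|\lambda_N(\nu)-\nu|\le C\mu$ and $|c(\xi)-(\xi,\nu h'(\xi))|\le C\mu$. The function $\lambda_N$ is $C$-Lipschitz.*

## 3 Proof of the Stability Theorem

### 3.1 The Invariant Curves

Say that $\lambda$ is *good for $N$* if Equation 3 has a continuous real solution $c$, with $\omega\in(0,1)$ irrational and the first coordinate of $c(\xi)$ within $1$ of $\xi$.

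**Lemma 3.1** *If $N$ is large and $\lambda$ is good for $N$, then there is a curve $\Gamma_N$ as in Item 1 of the Stability Theorem.*

**Proof:** Let $Z=\Phi\circ c$. Item 4 of the Normal Form Theorem gives $T^2Z(\xi)=Z(\xi+1)$ and $T^MZ(\xi)=Z(\xi+\omega)$. Hence

$$TZ(\xi)=Z(\xi+\omega-2N).\tag{4}$$

Applying this twice, we see that $Z$ has period $\Lambda=M-2\omega$. The ratio $(\omega-2N)/\Lambda=1/(2\Lambda)-1/2$ is irrational.

Let $\Theta(\xi)$ be the lifted angle of $Z(\xi)$. The map $T$ changes the angle of a chord by $\pi+\delta$, where $\delta\in(0,\pi)$ is a continuous function of the chord and is small for long chords. By Equation 4, there is an integer $j$ such that

$$\Theta(\xi+\omega-2N)=\Theta(\xi)+\delta(Z(\xi))+(2j-1)\pi.$$

Taking $\xi=N$ and using Item 5, we get $j=0$. In the same way, $\Theta(\xi+1)=\Theta(\xi)+\delta(Z(\xi))+\delta(TZ(\xi))$. Together these give $\Theta(\xi+1-\Lambda)=\Theta(\xi+1)-2\pi$. So $Z$ has winding number $1$.

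If $Z(\xi_1)=Z(\xi_2)$, then Equation 4 and the density of an irrational rotation orbit show that $\xi_1-\xi_2$ is a period of $Z$. Since the winding number is $1$, every period is a multiple of $\Lambda$. Thus $Z$ embeds $\mathbb R/\Lambda\mathbb Z$.

Let $\Gamma_N$ be the curve of tails of $Z$. The interval $[-N-1,N+1]$ and its translate by $\omega-2N$ cover a period. So every point of $\Gamma_N$ is the tail or the head of some $Z(\xi)$ with $|\xi|\le N+1$. Item 5 now gives the norm estimate. ♠

Suppose that $\lambda$ is good for all large $N$. The homeomorphism $T$ takes bounded sets to bounded sets, so it preserves the inside and the outside of each $\Gamma_N$. The inside contains all points of norm less than $4N/L-C$, and the outside contains all points of norm greater than $4N/L+C$. Item 2 of the Stability Theorem follows, with a larger $C$.

### 3.2 The Exceptional Set

Let $\mathcal E$ be the set of $\lambda$ in the interior of $I$ that fail to be good for infinitely many $N$. The next result finishes the proof.

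**Lemma 3.2** *$\mathcal E$ has Hausdorff dimension $0$.*

**Proof:** Fix $\tau$. Extend $\lambda_N$ to all of $I$, keeping a uniform Lipschitz bound and the estimate $\lambda_N(\nu)-\nu=O(\mu)$. By the intermediate value theorem, any interior point $\lambda$ of $I$ has the form $\lambda_N(\nu)$ once $N$ is large.

If $\lambda$ is not good for $N$, then this $\nu$ is not Diophantine. So $|q\omega-j|<\omega q^{-\tau}$ for some integers $q\ge1$ and $j$. This forces $1\le j\le2q\omega$. Therefore

$$M=O(q^6);\qquad j=O(q);\qquad\Big|\nu-\frac{j}{q\mu}\Big|=O(q^{-\tau-1}).$$

For each $q$ there are $O(q^7)$ pairs $(N,j)$. Each pair confines $\lambda$ to an interval of length $O(q^{-\tau-1})$. A point of $\mathcal E$ lies in such intervals with $q$ arbitrarily large. The sum $\sum q^{7-(\tau+1)d}$ converges for $d>8/(\tau+1)$, so $\dim\mathcal E\le8/(\tau+1)$. The set $\mathcal E$ does not depend on $\tau$, and $\tau$ is arbitrary. ♠

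## 4 The Passage Lemma

### 4.1 The Main Result

Let $\Delta=\{y\in\mathbb C:|y|\le R\}$. In §4 and §5, a statement holds *near* a compact set if it holds on a complex neighborhood of the set, for $\lambda$ in a complex disk about $\lambda_0$. The neighborhood, the disk, and all implied constants are independent of $N$, which is always large.

Write $w_0=w(0)$ and $\gamma(\pm\pi/2)=(\pm w_1/2,Y_1)$, so that $w_1=w(\pi/2)$. Define

$$\Psi(\varphi)=\int_0^\varphi w^{-2};\qquad\delta_*=\frac{Lw_0^2}{M};\qquad r_*=\frac{w_0}{\delta_*};\qquad\epsilon=\tfrac12LAr_*(2\delta_*)^{4/3}=\ell^2\lambda^2\mu^2.$$

We use two charts. The first describes long chords near the flat tangent. Put $u=h(t)$, and let $\mathcal A(t,y)$ be the chord $(\theta,r)$ with

$$\theta=2\delta_*u;\qquad Lrw(\theta)=M-2\mu y+\epsilon\big(G(u)+G(-u)\big).\tag{5}$$

By Lemma 2.1, both $\theta^{1/3}$ and $r$ are holomorphic near $[-\frac12,\frac12]\times\Delta$. We may assume that $|u|\le3/5$ there.

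The second chart describes points far below the table:

$$\mathcal B(x,y)=\Big(2w_1x,\ Y_1-\frac{M-2\mu y}{Lw_1}\Big).$$

Both charts commute with $\sigma$. Define maps from chords to points by

$$\Pi_+=T^{2N}\circ\text{head};\qquad\Pi_-=T^{-2N}\circ\text{tail}=\sigma\Pi_+\sigma.$$

Write $T^n\mathcal A(t,y)=(\theta_n,r_n)$, where $\theta_n=\varphi_n+n\pi$, $\varphi_0=2\delta_*u$, and $\varphi_{n+1}=\varphi_n+\delta_n$ with $\delta_n\in(0,\pi)$.

**Lemma 4.1 (Passage)** *The maps below extend holomorphically, with the stated estimates.*

1. *Near $\{-\frac12\}\times\Delta$, both $\mathcal A^{-1}T^2\mathcal A$ and $\mathcal B^{-1}T^2\mathcal B$ equal $U+O(\mu^2)$.*
2. *Near $[-\frac12,\frac12]\times\Delta$, we have $\mathcal B^{-1}\Pi_+\mathcal A=(h(t),y)+\frac\mu2(y,\lambda^2h''(t))+O(\mu^2)$.*

*Moreover, for real data and $0\le n\le2N+10$, we have $r_nw(\varphi_n)=M/L+O(1)$ and $\Psi(\varphi_n)=Ln/M+O(1/M)$.*

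### 4.2 The Recurrence

Let $d(\theta,\theta')=[e(\theta),\gamma(\theta')-\gamma(\theta)]$, so that $w(\theta)=d(\theta,\theta+\pi)$. Consecutive chords satisfy

$$\gamma(\theta_{n+1})-\gamma(\theta_n)=-r_ne(\theta_n)-r_{n+1}e(\theta_{n+1}).$$

Equivalently,

$$r_n\sin\delta_n=d(\theta_{n+1},\theta_n);\qquad r_{n+1}\sin\delta_n=d(\theta_n,\theta_{n+1}).\tag{6}$$

We use Equation 6 to continue orbits into the complex domain. Put $J_n=r_nr_{n+1}\sin\delta_n$. Then $J_n=r_nd(\theta_n,\theta_{n+1})$ and $J_{n-1}=r_nd(\theta_n,\theta_{n-1})$. Subtracting,

$$J_n-J_{n-1}=-r_n\int_{-\delta_{n-1}}^{\delta_n}\rho(\theta_n+\pi+v)\sin v\,dv.\tag{7}$$

Let $D=\{0<\operatorname{Re}\varphi<2,\ |\operatorname{Im}\varphi|<b\}$. We take $b$ and the $\lambda$-disk small enough that the following holds.

- $\rho(\varphi+\pi)$ is holomorphic on a neighborhood of $\overline D$.
- On $D$, the function $\rho(\varphi)-A\varphi^{-2/3}$ is holomorphic and bounded, with derivative $O(|\varphi|^{-1/3})$. This comes from Equation 1.
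- On $D$, the function $w$ is bounded away from $0$ and $|\arg w|<1/10$.

Since $w''+w=\rho(\varphi)+\rho(\varphi+\pi)$, we have $w''=O(|\varphi|^{-2/3})$, and $w$ is Lipschitz on $D$. Since $\operatorname{Re}\Psi'$ has a positive lower bound, $\Psi$ is bi-Lipschitz on $D$. By symmetry, $L=2\Psi(\pi/2)$ and $w'(\pi/2)=0$.

### 4.3 The First Two Steps

If $\theta$ and $\theta'-\pi$ are $O(1/M)$, then $d(\theta,\theta')$ and $d(\theta',\theta)$ both equal $w_0+O(1/M)$, whichever cube root of $\theta$ we use. By Rouché's theorem, the first half of Equation 6 has a unique solution $\delta_0$ within $M^{-3/2}$ of $\delta_*$. The second half gives $r_1$. The same goes for $\delta_1$ and $r_2$, because $2\delta_*(u+1)$ lies in $D$ at distance of order $1/M$ from the boundary. The solutions are holomorphic in the data, and for real data they give the true orbit. We find

$$\delta_0,\delta_1=\delta_*\big(1+O(1/M)\big);\qquad r_0,r_1,r_2=r_*\big(1+O(1/M)\big).\tag{8}$$

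Since $\rho$ is bounded near $\pi$, we have $d(\theta_j,\theta_1)=w(\varphi_j)+O(M^{-2})$ for $j=0,2$. Hence

$$J_0=r_0w(\varphi_0)+O(1/M);\qquad J_1=r_2w(\varphi_2)+O(1/M).\tag{9}$$

In Equation 7 with $n=1$, substitute $\varphi_1+v=2\delta_*\zeta^3$. The integrand becomes holomorphic, and $\zeta$ runs from $u^{1/3}$ to $(u+1)^{1/3}+O(1/M)$. Equations 1 and 8 give

$$L(J_1-J_0)=-2\epsilon\big(g(u)+O(M^{-2/3})\big)=-2\epsilon g(u)+O(1/M).\tag{10}$$

Note that $G(u+1)+G(-u-1)=G(u)+G(-u)-2g(u)$. So, for $t$ near $-\frac12$, the chord $(\varphi_2,r_2)$ satisfies Equation 5 with $u+1+O(1/M)$ in place of $u$ and $y+O(\mu^5)$ in place of $y$. Since $h'(\frac12)\ne0$, this proves Item 1 for $\mathcal A$.

Now let $z=\mathcal B(x,y)$ with $(x,y)$ bounded. By Rouché's theorem, the tangency equation $[e(\theta),z-\gamma(\theta)]=0$ has a unique solution $\theta=-\pi/2+O(1/M)$. For the point $Tz=2\gamma(\theta)-z$, it has a unique solution $\theta'=\pi/2+O(1/M)$. Therefore

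$$T^2z=z+2\gamma(\theta')-2\gamma(\theta)=z+(2w_1,0)+O(1/M).$$

This proves Item 1 for $\mathcal B$.

### 4.4 The Remaining Steps

We show by induction that, for $2\le n\le2N+10$,

$$|r_nw(\varphi_n)-M/L|\le1;\qquad\operatorname{Re}\varphi_n\ge b'n/M;\qquad\operatorname{dist}(\varphi_n,[0,\pi/2])\le b/2.\tag{11}$$

Here $b'>0$ is a small constant. The case $n=2$ follows from §4.3. Assume Equation 11 up to the index $n$. The constants below come only from Equation 11 and §4.3, so they do not grow with $n$. Put

$$\eta_n=M^{-4/3}n^{-2/3};\qquad\text{so that}\quad\sum_{n\le M}\eta_n=O(1/M).$$

**The next chord:** For $\delta$ within $M^{-3/2}$ of $w(\varphi_n)/r_n$, our bounds on $\rho$ give

$$d(\theta_n,\theta_n+\pi+\delta)=w(\varphi_n)+O(\eta_n);\qquad d(\theta_n+\pi+\delta,\theta_n)=w(\varphi_n+\delta)+O(\eta_n).\tag{12}$$

Rouché's theorem again solves Equation 6, with

$$\delta_n=\frac{Lw(\varphi_n)^2}{M}+O(M^{-2}).\tag{13}$$

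Thus $|\arg\delta_n|<1/2$ and $|\delta_n|$ has order $1/M$. This gives the second part of Equation 11 for $n+1$. We also get $\delta_n-\delta_{n-1}=O(M^{-2})$ and

$$r_nw(\varphi_n)=J_n+O(M\eta_n);\qquad r_{n+1}w(\varphi_{n+1})=J_n+O(M\eta_n).\tag{14}$$

**The change in $J$:** In Equation 7 we may replace the lower limit by $-\delta_n$, and $\sin v$ by $v$, at a cost of $O(\eta_n)$. The interval of integration is now symmetric.

For even $n$, the function $\rho$ in the integral has bounded derivative. So $J_n-J_{n-1}=O(\eta_n)$.

For $n=2k+1$, we may replace $\rho(\varphi)$ by $A\varphi^{-2/3}$ at a cost of $O(M^{-2}|\varphi_n|^{-1/3})=O(\eta_n)$. This leaves

$$J_n-J_{n-1}=-Ar_n(2\delta_n)^{4/3}g(z_n)+O(\eta_n);\qquad z_n=\frac{\varphi_n-\delta_n}{2\delta_n}.$$

For $j\le n$, the ratios $\delta_j/\delta_*$ and $r_j/r_*$ equal $1+O(n/M)$. Hence $z_n=u+k+O(n^2/M)$. Both $z_n$ and $u+k$ have real part at least a fixed positive multiple of $n$. For $z_n$ this follows from the last estimate when $n\le M^{1/3}$, and from $|\arg(\delta_j/\delta_n)|<1/2$ otherwise. The bounds on $g$ and $g'$ now give

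$$L(J_n-J_{n-1})=-2\epsilon g(u+k)+O(\eta_n).$$

Summing, and using Equations 5, 9 and 10, we get

$$LJ_n=M-2\mu y+\epsilon\Big(G(u)+G(-u)-2\sum_{1\le 2k+1\le n}g(u+k)\Big)+O(1/M).\tag{15}$$

In particular $LJ_n=M-2\mu y+O(\mu^2)$. With Equation 14, this gives the first part of Equation 11 for $n+1$.

**The change in angle:** By Equations 6 and 12,

$$J_n=\frac{w(\varphi_n)w(\varphi_{n+1})}{\delta_n}\big(1+O(\eta_n)\big).$$

On the segment from $\varphi_n$ to $\varphi_{n+1}$, the function $w$ is within $O(\eta_n)$ of its affine interpolant. For the interpolant, the integral of $w^{-2}$ is exactly $\delta_n/(w(\varphi_n)w(\varphi_{n+1}))$. Hence

$$\Psi(\varphi_{n+1})-\Psi(\varphi_n)=J_n^{-1}\big(1+O(\eta_n)\big).$$

Equation 8 gives $(M/L)\Psi(\varphi_2)=2u+2+O(1/M)$. Summing, we get

$$\frac ML\Psi(\varphi_j)=2u+j+\frac{2\mu yj}{M}+O(\mu^2);\qquad2\le j\le n+1.\tag{16}$$

Compare $\varphi_{n+1}$ with the real solution of $\Psi(\varphi)=L(n+1)/M$ at the parameter $\lambda_0$. Since $\Psi$ is bi-Lipschitz, they differ by $O(|\lambda-\lambda_0|+1/M)$. If the $\lambda$-disk is small, this gives the third part of Equation 11 for $n+1$. The induction is complete.

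### 4.5 The End of the Proof

The last sentence of the Passage Lemma follows from Equations 8, 11 and 16.

For Item 2, take $n=2N$ and drop the subscript. Equation 16 gives

$$\varphi-\frac\pi2=\frac{Lw_1^2}{M}\Big(2u-\frac12+\mu y+O(\mu^2)\Big).$$

Hence $w(\varphi)=w_1+O(M^{-2})$. The sum in Equation 15 equals $G(u)+O(M^{-2/3})$, so Equation 14 gives

$$Lw_1r=M-2\mu y-\epsilon f(u)+O(1/M).$$

The head of our chord is

$$\gamma(\varphi)-re(\varphi)=\Big(\frac{w_1}2+r\big(\varphi-\frac\pi2\big),\ Y_1-r\Big)+O(1/M).$$

In the chart $\mathcal B$ this point is $\big(u+\frac\mu2y,\ y+\frac{\epsilon}{2\mu}f(u)\big)+O(\mu^2)$. Finally, $\epsilon f(u)=\mu^2\lambda^2h''(t)$. ♠

## 5 Proof of the Normal Form Theorem

### 5.1 The Gluing Lemma

We adjust our two charts so that $T^2$ becomes exactly $U$. The method is the standard solution of a Cousin problem.

**Lemma 5.1 (Gluing)** *Let $F=U+O(\mu^2)$ be real holomorphic near $\{-\frac12\}\times\Delta$, with $\sigma F\sigma=F^{-1}$. Then there is a real holomorphic map $\Xi=\mathrm{id}+O(\mu^2)$ near $[-\frac12,\frac12]\times\Delta$ such that $\Xi\sigma=\sigma\Xi$ and $\Xi F=U\Xi$. If $F$ has Jacobian $1$, we can arrange that $\Xi$ does too.*

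**Proof:** For a small fixed $s$, let $Q$ be the rectangle $|\operatorname{Re}x|<\frac12+s$, $|\operatorname{Im}x|<s$. Let $Q_-\subset Q$ be the part where $\operatorname{Re}x<-\frac12+s$. Choose a smooth function $\chi(\operatorname{Re}x)$ that equals $1$ left of $-\frac12$ and $0$ right of $-\frac12+\frac s2$.

Given a bounded holomorphic function $v$ on $Q_-$, define $v_0$ to be $-\chi v$ on $Q_-$, to be $((1-\chi)v)(x-1)$ on $Q_-+1$, and to be $0$ on the rest of $Q$. Put

$$Sv(x)=v_0(x)+\iint_{Q_-}\cot\big(\pi(x-\zeta)\big)\,v(\zeta)\,\bar\partial\chi(\zeta)\,d\mathrm{Area}(\zeta).$$

The integral is $1$-periodic, and its $\bar\partial$-derivative cancels that of $v_0$. So $Sv$ is holomorphic on $Q$, we have $\sup|Sv|\le C\sup|v|$, and $Sv(x+1)-Sv(x)=v(x)$ on $Q_-$. The operator $S$ preserves holomorphic dependence on $y$ and $\lambda$.

By Cauchy's estimates, $\psi\mapsto S\big((F-U)\circ(\mathrm{id}+\psi)\big)$ is a contraction on a ball of radius $O(\mu^2)$ in the sup norm. Its fixed point satisfies $(\mathrm{id}+\psi)U=F(\mathrm{id}+\psi)$. On a smaller neighborhood, $\Xi=(\mathrm{id}+\psi)^{-1}$ solves $\Xi F=U\Xi$.

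This last equation is affine in $\Xi$. It also holds for $\sigma\Xi\sigma$ and for the complex conjugate map. By averaging, we make $\Xi$ real and make it commute with $\sigma$.

If $F$ has Jacobian $1$, then the Jacobian $m=1+O(\mu^2)$ of $\Xi^{-1}$ is invariant under $U$ and $\sigma$. We follow $\Xi$ by the map $(x,y)\mapsto(x,\int_0^ym(x,v)\,dv)$. This map commutes with $U$ and $\sigma$, and the composite has Jacobian $1$. ♠

### 5.2 The End of the Proof

Apply the Gluing Lemma to the two maps in Item 1 of the Passage Lemma. This gives $\Xi_{\mathcal A}$ and $\Xi_{\mathcal B}$. The chart $\mathcal B$ is affine and $T$ preserves area, so we take $\Xi_{\mathcal B}$ to have Jacobian $1$. Near $[-\frac12,\frac12]\times\Delta$, define

$$\pi_\pm=\Xi_{\mathcal B}\,\mathcal B^{-1}\,\Pi_\pm\,\mathcal A\,\Xi_{\mathcal A}^{-1}.$$

This makes sense because $h$ preserves $[-\frac12,\frac12]$. Since $\Pi_\pm$ commutes with $T^2$, we have $\pi_\pm U=U\pi_\pm$ near $t=-\frac12$. This relation extends $\pi_\pm$ to a strip. Items 1 and 3 of the Normal Form Theorem now follow from the Passage Lemma and symmetry.

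The maps $\Pi_\pm$ both have Jacobian $-r$. The Jacobian of $\mathcal A$ contains the factor $h'(t)$. Finally, $\Xi_{\mathcal A}$ preserves the line $t=0$, because it commutes with $\sigma$. This proves Item 2.

For real data, $|t|\le\frac12$ and $k\in\mathbb Z$, define

$$\Phi(t+k,y)=T^{2k}\mathcal A\,\Xi_{\mathcal A}^{-1}(t,y).$$

The pieces match, by the Gluing Lemma. Define $\Phi_{\mathcal B}$ in the same way from $\mathcal B$. Then $\Pi_\pm\Phi=\Phi_{\mathcal B}\pi_\pm$. So $\pi_+(z)=\pi_-(z')$ implies $\Pi_+\Phi(z)=\Pi_-\Phi(z')$, which says that $T^{4N+1}\Phi(z)=\Phi(z')$. This proves Item 4.

Item 5 follows from the last sentence of the Passage Lemma when $t\ge0$, and by symmetry when $t\le0$. ♠

## 6 Proof of the Separatrix Theorem

### 6.1 The Equation

In this section, all functions of $\xi$ are real holomorphic, and $\|\cdot\|_s$ is the sup norm on $|\operatorname{Im}\xi|<s$. For tuples we take the largest norm of a component. Constants may depend on $\tau$, but not on $\mu$ or $\nu$.

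Choose $s_1<\frac14\min(s_0,\lambda_0)$ so small that, on $|\operatorname{Im}\xi|<4s_1$, the functions $h'$ and $h''$ have only real zeros and $2\lambda_0|h'|<R-1$. Let $I=[\lambda_0-s_1,\lambda_0+s_1]$. Fix a Diophantine $\nu\in I$, and write

$$v^\pm(\xi)=v(\xi\pm\omega/2);\qquad\nabla v=\frac{v^+-v^-}{\mu};\qquad\langle v\rangle=\frac{v^++v^-}2.$$

The operator $\nabla$ reverses parity. It multiplies the $q$th Fourier coefficient by $2i\sin(\pi q\omega)/\mu$, which has modulus at least $4\nu|q|^{-\tau}$ for $q\neq0$, by Equation 2. So for $1$-periodic $v$ we have

$$\|\nabla v\|_{s-\eta}\le C\eta^{-1}\|v\|_s;\qquad\|\nabla^{-1}v\|_{s-\eta}\le C\eta^{-\tau-1}\|v\|_s.\tag{17}$$

Here $\nabla^{-1}$ acts on functions of mean zero.

We look for $z=(c,\lambda)$, where $c(\xi)=(t(\xi),y(\xi))$, the function $t(\xi)-\xi$ is odd and $1$-periodic, and $y$ is even and $1$-periodic. Equation 3 says that $E(z)=0$, where

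$$E(z)=\frac{p_--p_+}{\mu};\qquad p_-=(\pi_-\circ c)^+;\qquad p_+=(\pi_+\circ c)^-.$$

Put $p=(p_++p_-)/2$. Since $\pi_-=\sigma\pi_+\sigma$, both $E$ and $p'$ have *type (even, odd)*. That is, they are periodic, with even first component and odd second component.

Write $\pi_\pm=P\pm\frac\mu2W$. Then

$$E=\nabla(P\circ c)-\langle W\circ c\rangle;\qquad P=(h(t),y)+O(\mu^2);\qquad W=(y,\lambda^2h''(t))+O(\mu).\tag{18}$$

Our first guess is $z_0=(c_0,\nu)$, where $c_0=(\xi,\nu h')$. Equation 18 gives $\|E(z_0)\|_{2s_1}=O(\mu)$.

Call $z$ *admissible on the strip $s$* if $\|z-z_0\|_s\le\kappa$ and $\|c'-c_0'\|_s\le\kappa$. Here $\kappa$ is a small constant, chosen below. For admissible $z$ and $\|\dot z\|_s\le\kappa$, Taylor's formula for $P$ and $W$ gives

$$\|E(z+\dot z)-E(z)-DE(z)\dot z\|_{s-\eta}\le C\eta^{-1}\|\dot z\|_s^2.\tag{19}$$

### 6.2 Division

Let $\phi=t'\cdot(\det D\pi_\pm)\circ c$. By Items 1 and 2 of the Normal Form Theorem, $\phi$ is even and periodic, and $\phi(0)=0$. For admissible $z$ we have

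$$\phi=h'+O(\kappa+\mu);\qquad p'=(h',\nu h'')+O(\kappa+\mu);\qquad\partial_\lambda E=(0,-2\nu h'')+O(\kappa+\mu).\tag{20}$$

**Lemma 6.1 (Division)** *Let $\kappa$ and $\mu$ be small, let $s\in[s_1/8,2s_1]$, and let $z$ be admissible on the strip $s$. Let $v$ be periodic. If $v$ is even and $v(0)=0$, then $v/\phi$ is holomorphic. If $v$ is odd, then $v/p_2'$ is holomorphic. In both cases the quotient has norm at most $C\|v\|_s$.*

**Proof:** In the first case $v$ has a double zero at each integer. So $v/h'$ is holomorphic, by Lemma 2.1. Since $|h'|$ is bounded below near the boundary of the strip, the maximum principle gives $\|v/h'\|_s\le C\|v\|_s$. Applying this to $\phi-h'$, we get $\phi/h'=1+O(\kappa+\mu)$. The first claim follows.

An odd periodic function vanishes on $\frac12\mathbb Z$. So the second claim has the same proof, with $\nu h''$ in place of $h'$. ♠

### 6.3 The Linearized Equation

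**Lemma 6.2** *There is an exponent $n=n(\tau)$ such that the following holds for small $\kappa$ and $\mu$. Let $s_1/2\le s-\eta<s\le2s_1$, and let $z$ be admissible on the strip $s$. There is a linear operator $\mathcal L$, depending only on $z$, such that:*

1. *$\|DE(z)\dot z-\mathcal L\dot z\|_{s-\eta}\le C\eta^{-1}\|E(z)\|_s\|\dot z\|_{s-\eta}$.*
2. *For each $H$ of type (even, odd), the equation $\mathcal L\dot z=H$ has a unique solution, and $\|\dot z\|_{s-\eta}\le C\eta^{-n}\|H\|_s$.*

**Proof:** Since $t'$ is close to $1$, we can write a variation of $c$ uniquely as $\dot c=\alpha c'+(0,\beta)$, with $\alpha$ odd and $\beta$ even. Put

$$v_-=(\beta\,\partial_y\pi_-\circ c)^+;\qquad v_+=(\beta\,\partial_y\pi_+\circ c)^-;\qquad Y(\beta,\dot\lambda)=\frac{v_--v_+}{\mu}+\dot\lambda\,\partial_\lambda E.$$

Using $p_\mp=p\pm\mu E/2$, we compute

$$DE\,\dot z=p'\,\nabla\alpha+Y(\beta,\dot\lambda)+\langle\alpha\rangle E'.$$

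The two Jacobians agree, so $[p_-',v_-]=(\phi\beta)^+$ and $[p_+',v_+]=(\phi\beta)^-$. Setting $k=[p',\partial_\lambda E]$, we get

$$[p',DE\,\dot z]=\nabla(\phi\beta)+\dot\lambda k+\langle\alpha\rangle[p',E']-\tfrac12[E',v_-+v_+].$$

By the Division Lemma, the map $H\mapsto([p',H],H_2)$ is an isomorphism from functions of type (even, odd) to pairs of odd periodic functions. Its inverse is bounded, and is given by $H_1=(p_1'H_2-[p',H])/p_2'$. We may therefore define $H=\mathcal L\dot z$ by dropping the terms that contain $E'$:

$$[p',H]=\nabla(\phi\beta)+\dot\lambda k;\qquad H_2=p_2'\,\nabla\alpha+Y_2(\beta,\dot\lambda).\tag{21}$$

Item 1 follows from Cauchy's estimate for $E'$.

Now we solve Equation 21. For odd periodic $v$, define

$$\mathcal Sv=\frac{\nabla^{-1}v-(\nabla^{-1}v)(0)}{\phi}.$$

By the Division Lemma, $\mathcal Sv$ is holomorphic. It is the only holomorphic periodic solution of $\nabla(\phi\beta)=v$, because $\omega$ is irrational and $\phi(0)=0$. So the first half of Equation 21 says that

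$$\beta=\mathcal S[p',H]-\dot\lambda\,\mathcal Sk.$$

The second half says that $\nabla\alpha=(H_2-Y_2)/p_2'$. The right side is holomorphic and even. There is an odd periodic solution $\alpha$ if and only if this side has mean zero, and the solution is then unique. The mean zero condition reads

$$\dot\lambda\int_0^1\frac{Y_2(-\mathcal Sk,1)}{p_2'}\,d\xi=\int_0^1\frac{H_2-Y_2(\mathcal S[p',H],0)}{p_2'}\,d\xi.\tag{22}$$

We claim that the coefficient of $\dot\lambda$ is $-1+O(\kappa+\mu)$. Write $\approx$ for equality up to $O(\kappa+\mu)$, on fixed strips that shrink from $s_1/2$ to $s_1/8$. Equation 20 gives

$$k\approx-2\nu h'h''\approx-\nabla\big((h')^2\big).$$

By Equation 17 and the Division Lemma, $-\mathcal Sk\approx h'$. Equation 18 gives

$$Y_2(\beta,\dot\lambda)=\nabla\beta+\dot\lambda\,\partial_\lambda E_2+O(\mu\|\beta\|).\tag{23}$$

Hence $Y_2(-\mathcal Sk,1)\approx\nu h''-2\nu h''\approx-p_2'$. One more use of the Division Lemma proves the claim.

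For small $\kappa$ and $\mu$, Equation 22 determines $\dot\lambda$, and this in turn determines $\beta$ and $\alpha$. The estimate in Item 2 follows from Equations 17 and 23 and the Division Lemma, each used a bounded number of times. ♠

### 6.4 The Iteration

Put $s^{(j)}=(1+2^{-j})s_1$. Starting from $z_0$, define $z_{j+1}=z_j+\dot z_j$, where $\mathcal L\dot z_j=-E(z_j)$ and $\mathcal L$ is taken at $z_j$. Let $e_j=\|E(z_j)\|_{s^{(j)}}$.

Divide the gap between $s^{(j)}$ and $s^{(j+1)}$ in half. Lemma 6.2, Equation 19 and Cauchy's estimate give constants $C_1,m\ge1$ such that

$$\|\dot z_j\|_{s^{(j+1)}}+\|\dot c_j'\|_{s^{(j+1)}}\le C_12^{mj}e_j;\qquad e_{j+1}\le C_12^{mj}e_j^2.$$

These hold as long as $z_j$ is admissible on the strip $s^{(j)}$ and $C_12^{mj}e_j\le\kappa$.

The numbers $\tilde e_j=C_12^{m(j+1)}e_j$ satisfy $\tilde e_{j+1}\le\tilde e_j^{\,2}$ and $\tilde e_0=O(\mu)$. So the corrections have total size $O(\mu)$. By induction, both provisos hold for all $j$ when $\mu$ is small. The limit $z=(c,\lambda)$ is real and satisfies

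$$E(z)=0;\qquad\|z-z_0\|_{s_1}+\|c'-c_0'\|_{s_1}=O(\mu).\tag{24}$$

This proves all of the Separatrix Theorem except the Lipschitz estimate.

### 6.5 The End of the Proof

Let $z$ and $\tilde z$ be the solutions for two Diophantine values $\nu$ and $\tilde\nu$, with the same $N$. If $|\nu-\tilde\nu|\ge\mu$, the Lipschitz estimate follows from Equation 24.

Otherwise put $\zeta=\tilde z-z$, so that $\|\zeta\|_{s_1}=O(\mu)$. Write $E_\nu$ to show the dependence on $\nu$. We have $\partial_\nu E=p'$, which is bounded. Hence $\|E_\nu(\tilde z)\|_{s_1}\le C|\nu-\tilde\nu|$.

Since $E_\nu(z)=0$, we have $DE_\nu(z)=\mathcal L$. So Equation 19 and Lemma 6.2 give

$$\|\zeta\|_{s_1/2}\le C|\nu-\tilde\nu|+C\|\zeta\|_{3s_1/4}^2.$$

By the three lines theorem,

$$\|\zeta\|_{3s_1/4}^2\le\|\zeta\|_{s_1/2}\,\|\zeta\|_{s_1}=O(\mu)\,\|\zeta\|_{s_1/2}.$$

For small $\mu$ we absorb this term into the left side. Thus $|\lambda_N(\nu)-\lambda_N(\tilde\nu)|\le C|\nu-\tilde\nu|$. This completes the proof of the Separatrix Theorem, and with it the proof of the Stability Theorem. ♠
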